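\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{prop}[thh]{Proposition}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FB}{\overline{F}}
\newcommand{\FT}{\widetilde{F}}
\newcommand{\GT}{\widetilde{G}}
\newcommand{\HT}{\widetilde{H}}
\newcommand{\XB}{\overline{X}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Relative cohomology of polynomial mappings with non-isolated singularities at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a polynomial mapping $F:\CC^n\to\CC^q$ whose fibre at infinity has a singular set of dimension $s$. Bonnet proved that the relative cohomology group $H^k(F)$ vanishes for $0<k<n-q-s$, and that $H^{n-q}(F)$ is free of finite rank when $s=0$. We prove that $H^{n-q-s}(F)$ is free of finite rank for every $s$. A basis can be recognised on its leading terms, satisfies the same degree bounds as for $s=0$, and stays linearly independent on every fibre. In each degree above $n-q-s$, both freeness and finite generation can fail. The proof uses the semisimplicity of polarizable Hodge modules to split this group off the Brieskorn module of an isolated singularity.
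\end{abstract}

\section{Introduction}

Let $F=(f_1,..,f_q):\CC^n\to\CC^q$ be a polynomial map with $n>q$ and no constant component. Its relative cohomology groups are modules over $\CC[F]=\CC[f_1,..,f_q]$, and we ask when they are free. For germs of isolated complete intersection singularities, the Brieskorn module is free by a theorem of Greuel \cite{Gr}. For a single polynomial with isolated critical points, the question was treated by Gavrilov, Bonnet and Dimca, Sabbah, and Dimca and M.~Saito (\cite{Ga},\cite{BD},\cite{Sab1},\cite{DS}). For arbitrary $q$, Bonnet \cite{Bo} proved freeness when the leading terms of $F$ define an isolated singularity.

Less is known for non-isolated singularities. For the germ of one function, Hamm proved finite generation modulo torsion, and this was refined by van Straten and by Barlet and M.~Saito (see \cite{vS},\cite{BS}). For one polynomial, Maxim and Messina \cite{MM} bound the first possibly non-zero Betti numbers of the fibres. Over a base of higher dimension, the absence of torsion no longer implies freeness, and the coherence theorem of K.~Saito \cite{KS2} needs a critical set which is proper over the base. Our aim is to remove the hypothesis of an isolated singularity from Bonnet's theorem.

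We use the definitions of \cite{Bo}. Write $\Omega^k$ for the space of polynomial $k$-forms on $\CC^n$, and $\omega_F=df_1\wedge..\wedge df_q$. Given $y\in\CC^q$, let $I_y=(f_1-y_1,..,f_q-y_q)$. A $k$-form $\omega$ is:
\begin{itemize}
\item relatively closed if $d\omega\wedge\omega_F=0$, and relatively exact if it lies in $d\Omega^{k-1}+\sum df_i\wedge\Omega^{k-1}$;
\item closed on $F^{-1}(y)$ if $d\omega\wedge\omega_F\in I_y\Omega^{k+q+1}$, and exact on $F^{-1}(y)$ if it lies in $d\Omega^{k-1}+I_y\Omega^k$.
\end{itemize}
The corresponding quotients are $H^k(F)$ and $H^k(F^{-1}(y))$. A relatively exact form is exact on each fibre, so there are restriction maps $H^k(F)\to H^k(F^{-1}(y))$. When $y$ is a regular value, the target is the ordinary cohomology of the fibre.

Give $x_i$ and $dx_i$ a positive integer weight $w_i$. We write $\deg$ for the resulting degree and $\overline\omega$ for the leading term of $\omega$. Let $\FB=(\overline{f_1},..,\overline{f_q})$, let $I$ be the ideal generated by the $\overline{f_i}$, and let $J$ be the ideal of $q$-minors of $d\FB$. The fibre at infinity is $F^{-1}(\infty)=\FB^{-1}(0)$, with cohomology $H^k(F^{-1}(\infty))=H^k(\FB^{-1}(0))$. We put
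$$s=\dim V(I+J),$$
with $s=0$ if this set is empty.

Bonnet calls $F$ a complete intersection at infinity if $I$ is radical of codimension $q$. For such maps he proves the following (\cite{Bo}, Theorems 1.2 and 1.3). First, $H^0(F)=\CC[F]$, and $H^k(F)$ and $H^k(F^{-1}(y))$ vanish for $0<k<n-q-s$. Second, if $s=0$, then $H^{n-q}(F^{-1}(\infty))$ has finite dimension, and each of its weighted homogeneous bases is a basis of $H^{n-q}(F)$ and of every $H^{n-q}(F^{-1}(y))$, with the bounds (\ref{bounds}) below. For $s>0$, these results stop just before the first group that can be non-trivial. We describe that group by means of the following space.

\begin{df}
We denote by $E^k(F)$ the subspace of $H^k(F^{-1}(\infty))$ spanned by the leading terms of the relatively closed $k$-forms.
\end{df}

\begin{thh}\label{main}
Let $0\leq k\leq n-q-s$. The dimension $b$ of $E^k(F)$ is finite, and equals the $k^{th}$ Betti number of the generic fibre of $F$. Let $\omega_1,..,\omega_b$ be any relatively closed $k$-forms whose leading terms give a basis of $E^k(F)$.
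\begin{enumerate}
\item The $\omega_i$ are linearly independent in $H^k(F^{-1}(y))$ for every $y$, and form a basis of it for generic $y$.
\item The $\CC[F]$-module $H^k(F)$ is free with basis $\omega_1,..,\omega_b$. Each relatively closed $k$-form has a decomposition
\begin{equation}\label{dec}
\omega=\sum_i a_i(F)\omega_i+d\zeta+\sum_j\eta_j\wedge df_j
\end{equation}
in which the polynomials $a_i$ are unique and
\begin{equation}\label{bounds}
\deg a_i(F)\leq\deg\omega-\deg\omega_i,\quad \deg\zeta\leq\deg\omega,\quad \deg\eta_j\leq\deg\omega-\deg f_j.
\end{equation}
\item The leading terms $\overline{\omega_1},..,\overline{\omega_b}$ are part of a basis of $H^k(\FB)$.
\end{enumerate}
\end{thh}

The new case is $k=n-q-s$ with $s>0$. There is no hypothesis on the singularities, and $I$ need not be radical. If $s=0$ and $k=n-q$, all $k$-forms are relatively closed. Then $E^k(F)=H^k(F^{-1}(\infty))$, the restriction maps are onto, and we recover Bonnet's basis theorems.

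Theorem \ref{main} is deduced from a statement in which no degree appears.

\begin{df}
A polynomial map $G:\CC^n\to\CC^r$, with $n>r$, is coherent if its critical set is finite over $\CC^r$ and the $\CC[G]$-modules $H^0(G),..,H^{n-r}(G)$ are finitely generated.
\end{df}

\begin{thh}\label{summand}
Let $G=(f_1,..,f_q,\ell_1,..,\ell_s)$ be a coherent map on $\CC^n$, where $s\geq0$ is now any integer. Put $F=(f_1,..,f_q)$ and $c=n-q-s$. Then $H^0(F)=\CC[F]$, $H^k(F)=0$ for $0<k<c$, and $H^c(F)$ is free of finite rank. Moreover the natural map
$$H^c(F)\otimes_{\CC[F]}\CC[G]\longrightarrow H^c(G)$$
is an isomorphism onto a direct summand.
\end{thh}

The range of degrees in theorem \ref{main} cannot be enlarged.

\begin{prop}\label{sharp}
Let $0<s<n-q$.
\begin{enumerate}
\item For each $k$ with $n-q-s<k\leq n-q$, there are weights and a complete intersection at infinity $F:\CC^n\to\CC^q$, without critical points and with $\dim V(I+J)=s$, such that $H^k(F)$ is neither finitely generated nor free.
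\item For every $F$ with $\dim V(I+J)=s$, no finite family $(\omega_i)$ gives (\ref{dec}) and (\ref{bounds}) for all $(n-q)$-forms.
\end{enumerate}
\end{prop}

Two other features of the case $s=0$ are lost, as the examples of the last section show: the rank $b$ is not determined by $\FB$, and the $\omega_i$ need not span the cohomology of a special fibre.

Our proof borrows two ideas from the case of one function. The Brieskorn lattice is determined by the Hodge filtration of the Gauss-Manin system (Scherk and Steenbrink, M.~Saito; see \cite{MS3}). The Gauss-Manin system of a tame function is pure up to trivial connections (Sabbah \cite{Sab2}). We adapt both to several functions, and use them to transfer a splitting of Hodge modules to the lattice.

\section{Description of the Gauss-Manin system}

In this section $G=(g_1,..,g_r)$ is a polynomial map on $X=\CC^n$, with $c=n-r\geq1$, whose critical set $\Sigma$ is finite over $\CC^r$. By generic smoothness, the set where $dG$ has rank $\leq j$ has an image of dimension $\leq j$. For $j<r$, this set therefore has dimension $\leq j$ itself. In particular $G$ is dominant and $\Sigma$ has codimension $>c$.

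If $F$ consists of some of the components of $G$, its critical set lies in $\Sigma$. The De Rham lemma of \cite{KS1} applies in degrees below the codimension of the critical set, and gives:
\begin{equation}\label{dR}
\omega\in\Omega^k,\quad k\leq c,\quad \omega_F\wedge\omega=0\quad\Longrightarrow\quad\omega\in\sum df_i\wedge\Omega^{k-1}.
\end{equation}

Let $A=\CC[t_1,..,t_r]$ and let $D=A\langle\partial_1,..,\partial_r\rangle$ be the Weyl algebra. The Gauss-Manin complex of $G$ is
$$C^k=\Omega^k[\xi_1,..,\xi_r],\qquad \delta\eta=d\eta-\kappa\wedge\eta,\qquad \kappa=\sum\xi_i\,dg_i.$$
It is a complex of $D$-modules, where $\partial_i$ acts as $\xi_i$ and $t_i$ as $g_i-\partial/\partial\xi_i$. Its cohomology modules $M^k$ are the direct images of $\mathcal O_X$, so they are regular holonomic. Since $\CC^r$ is simply connected, Deligne's theorem on regular connections has the following consequence (see \cite{HTT}, Chapters 5 and 6).

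\medskip
\noindent{\bf (R)} {\it A quotient $D$-module of $M^k$ which is finitely generated over $A$ is isomorphic to a trivial connection $A^a$.}
\medskip

The order of an element of $C^k$ is its degree in $\xi$. Put $M=M^n$. For $p\geq0$, let $M_p\subset M$ be the image of the elements of order $\leq p$. Let $M_{-1}$ be the image of $\omega_G\wedge\Omega^c$. These are $A$-submodules; for $r=1$ this filtration is used in \cite{DS}. Let $\omega_{G,i}$ be the product $\omega_G$ with $dg_i$ omitted. Computing $\delta(\omega_{G,i}\wedge\beta)$ for $\beta\in\Omega^c$, we get in $M$:
\begin{equation}\label{GM}
\partial_i[\omega_G\wedge\beta]=\pm[\omega_{G,i}\wedge d\beta].
\end{equation}
Hence $\partial_iM_p\subset M_{p+1}$ for all $p\geq-1$.

\begin{prop}\label{coherent}
If $G$ is coherent, then $H^0(G)=\CC[G]$, $H^k(G)=0$ for $0<k<c$, and $H^c(G)$ is free. Each $M_p$ is finitely generated over $A$, and
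$$\Hom_D(A,M)=\Ext^1_D(A,M)=0.$$
\end{prop}

We begin with the Koszul complex $K=(\Omega^\bullet[\xi],\kappa\wedge)$. An element of a $\CC[\xi]$-module is called torsion if a power of the ideal $(\xi_1,..,\xi_r)$ kills it. The next argument is a version of Kempf's construction of the Eagon-Northcott complex.

\begin{lem}\label{koszul}
For $k<n$, every class in $H^k(K)$ is torsion. For $k\leq n$, the torsion classes in $H^k(K)$ are the classes of the forms $\omega_G\wedge\beta$ with $\beta\in\Omega^{k-r}$.
\end{lem}
\dem Over a point $x$ where $dG$ has rank $j$, the zeros of $\kappa$ form a vector space of dimension $r-j$. So the zeros $(x,\xi)$ with $\xi\neq0$ form a set of dimension $\leq r$ in $\CC^{n+r}$. At each of them the $n$ coefficients of $\kappa$ are a regular sequence. Thus $H^k(K)$ is supported on $\{\xi=0\}$ for $k<n$, which is the first claim.

The class of $\omega_G\wedge\beta$ is torsion, because $\xi_i\omega_G=\pm\kappa\wedge\omega_{G,i}$. For the converse, take odd variables $\varepsilon_1,..,\varepsilon_r$ and form the \v Cech complex
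$$\check K=\bigoplus_{L\subset\{1,..,r\}}\varepsilon_L\,\Omega^\bullet[\xi][\xi_i^{-1},\ i\in L],$$
whose differential is multiplication by $\sum(\varepsilon_i+\xi_i\,dg_i)$. There is a spectral sequence of local cohomology groups $H^i_{(\xi)}(H^k(K))\Rightarrow H^{i+k}(\check K)$. Its terms with $i>0$ and $k<n$ vanish by the first claim. Hence the projection $\check K\to K$ maps $H^k(\check K)$ onto the torsion of $H^k(K)$.

On the other hand, the only local cohomology group of $\CC[\xi]$ is $W=H^r_{(\xi)}(\CC[\xi])$, which is spanned by the monomials with all exponents negative. So taking the coefficient of $\varepsilon_1..\varepsilon_r$ gives a quasi-isomorphism $\check K\to\Omega^{\bullet-r}\otimes W$.

All these maps preserve the difference between the degree in $\xi$ and the degree as a form. A torsion class in $H^k(K)$, homogeneous of degree $p\geq0$ in $\xi$, therefore comes from an element of $\Omega^{k-r}\otimes W$ of degree $p-r$ in $\xi$. This element is zero if $p>0$, and is of the form $\beta/(\xi_1..\xi_r)$ if $p=0$. In the latter case it lifts to the cocycle
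$$(dg_1+\varepsilon_1/\xi_1)\wedge..\wedge(dg_r+\varepsilon_r/\xi_r)\wedge\beta$$
of $\check K$, whose projection to $K$ is $\omega_G\wedge\beta$. \qed

There are no coboundaries of order $0$ in $K$, so the lemma contains the following division property:
\begin{equation}\label{div}
\theta\in\Omega^k,\quad k<n,\quad dg_i\wedge\theta=0\ \mbox{ for all }i\quad\Longrightarrow\quad\theta\in\omega_G\wedge\Omega^{k-r}.
\end{equation}
It also shows that the graded $\CC[x,\xi]$-module
$$R=\bigoplus_{p\geq0}R_p=\Omega^n[\xi]\big/\big(\kappa\wedge\Omega^{n-1}[\xi]+\omega_G\wedge\Omega^c\big)$$
has no torsion. Outside $\Sigma$ we have $\omega_G\wedge\Omega^c=\Omega^n$, and the coefficients of $\kappa$ generate $(\xi)$. So each $R_p$ is a finite $\CC[x]$-module supported on $\Sigma$, and hence a finite $A$-module.

\begin{lem}\label{filtration}
\begin{enumerate}
\item The map $\beta\mapsto\omega_G\wedge\beta$ induces isomorphisms of $A$-modules $H^{k-r}(G)\simeq M^k$ for $k<n$, and $H^c(G)\simeq M_{-1}$.
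\item The kernel of $\Omega^n\to M$ is $\omega_G\wedge d\Omega^{c-1}$.
\item We have $M_p/M_{p-1}=R_p$ for all $p\geq0$.
\item An element $m\in M$ lies in $M_{-1}$ if and only if $\partial^\alpha m\in M_{|\alpha|-1}$ for all multi-indices $\alpha$ with $|\alpha|$ large enough.
\end{enumerate}
\end{lem}
\dem Let $\eta\in C^k$, with $k<n$, be such that $\delta\eta$ has order $\leq p$. If $\eta$ has order $\geq\max(p,1)$, its top part in $\xi$ is a cocycle of $K$. It is a coboundary by lemma \ref{koszul}, so we can lower the order of $\eta$ by adding an element of $\delta C^{k-1}$. Repeating this, we reach order $\leq p-1$ if $p\geq1$. If $p=0$, we reach a form of order $0$ killed by $\kappa$, which lies in $\omega_G\wedge\Omega^{k-r}$ by (\ref{div}).

Note that $\delta(\omega_G\wedge\beta)=\pm\omega_G\wedge d\beta$. The case $p=0$ thus shows that, for $k<n$, each class in $M^k$ is represented by some $\omega_G\wedge\beta$ with $\beta$ relatively closed. It also shows that, for $k\leq n$, the coboundaries of order $0$ are the forms $\omega_G\wedge d\gamma$. Together with (\ref{dR}), this gives 1, 2 and the case $p=0$ of 3.

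For $p\geq1$, a coboundary of order $\leq p$ in $C^n$ is the image of an element of order $\leq p-1$. So its part of degree $p$ lies in $\kappa\wedge\Omega^{n-1}[\xi]$, which completes 3.

The condition in 4 is necessary by (\ref{GM}). Conversely, let $m\in M_p\setminus M_{p-1}$ with $p\geq0$. As $R$ has no torsion, for every $j$ there is an $\alpha$ with $|\alpha|=j$ and $\partial^\alpha m\notin M_{p+j-1}$. A fortiori $\partial^\alpha m\notin M_{j-1}$. \qed

\noindent{\bf Proof of proposition \ref{coherent}:} The $M_p$ are finitely generated by parts 1 and 3 of lemma \ref{filtration}.

For a $D$-module $V$, the groups $\Ext^i_D(A,V)$ are the Koszul cohomology groups of $\partial_1,..,\partial_r$ on $V$. Since $C$ is free over $\CC[\xi]$ and $C/(\xi)C=(\Omega^\bullet,d)$, there is a spectral sequence
$$E_2^{i,k}=\Ext^i_D(A,M^k)\ \Longrightarrow\ H^{i+k-r}(\Omega^\bullet,d).$$
For $k<n$, lemma \ref{filtration} and (R) give $M^k\simeq A^{a_k}$. Then $E_2^{0,k}=\CC^{a_k}$, and $E_2^{i,k}=0$ for $i>0$. Thus all the differentials vanish. By the Poincar\'e lemma, $a_r=1$, the other $a_k$ are zero, and the whole row $k=n$ is zero. The ring $H^0(G)$ is finite of rank one over the normal ring $\CC[G]$, so the two are equal.

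It remains to prove that $M_{-1}$ is free. Let $\mathcal O$ be the ring of holomorphic germs at a point $t\in\CC^r$. For $x\in\Sigma\cap G^{-1}(t)$, define $M(x)$ and its filtration in the same way as $M$, using holomorphic germs of forms at $x$. By flatness, (\ref{dR}) and lemma \ref{koszul} hold for these germs, and therefore so does lemma \ref{filtration}. In particular
$$M(x)_{-1}=\Omega^c_x\Big/\Big(d\Omega^{c-1}_x+\sum dg_i\wedge\Omega^{c-1}_x\Big).$$
The fibre has an isolated complete intersection singularity at $x$, so this $\mathcal O$-module is free of finite rank by Greuel's theorem (\cite{Gr}; \cite{Lo}, Chapter 8).

The natural map $\mathcal O\otimes_AM\to\bigoplus_xM(x)$ commutes with the $\partial_i$. Since $\Sigma$ is finite over $\CC^r$, it is bijective on the graded pieces of index $p\geq0$. So it has the same kernel and cokernel as
$$\mathcal O\otimes_AM_{-1}\longrightarrow\bigoplus_xM(x)_{-1}.$$
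This kernel and this cokernel are finite $\mathcal O$-modules with a connection, hence are free. It follows that $\mathcal O\otimes_AM_{-1}$ is free. Thus $M_{-1}$ is projective, and free by the Quillen-Suslin theorem. \qed

\section{The splitting lemma}

Let $G=(f_1,..,f_q,\ell_1,..,\ell_s)$ be coherent, with $r=q+s$. We write $u_i=t_{q+i}$ for the last $s$ coordinates of $\CC^r$.

\medskip
\noindent{\bf Splitting Lemma} {\it Let $N$ be the set of elements of $M_{-1}$ killed by $\partial_{u_1},..,\partial_{u_s}$. The multiplication map $\CC[u]\otimes_\CC N\to M_{-1}$ is an isomorphism onto a direct summand of the $A$-module $M_{-1}$.}
\medskip

For a module $V$ over the Weyl algebra in $u$, let $\Gamma(V)$ be the set of elements killed by a power of each $\partial_{u_i}$. By Taylor's formula,
\begin{equation}\label{taylor}
\Gamma(V)=\CC[u]\otimes_\CC\{v\in V:\ \partial_{u_1}v=..=\partial_{u_s}v=0\}.
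\end{equation}
If $V$ is a $D$-module, then $\Gamma(V)$ is a $D$-submodule. The plan is to construct a projector of $M$ onto $\Gamma(M)$ which preserves $M_p$ for large $p$. By lemma \ref{filtration} it will then preserve $M_{-1}$.

By resolution of singularities, $G$ extends to a projective morphism $\XB\to\CC^r$, where $\XB$ is smooth and contains $X$ as a dense open set. Let $\mathcal C=(\Omega^\bullet_{\XB}[\xi],\delta)$ be the Gauss-Manin complex of sheaves of this morphism. Let $\mathcal C_p$ be the subcomplex whose term of degree $k$ consists of the elements of order $\leq p+k-n$. We need the following results of M.~Saito, in which Hodge filtrations are understood up to a shift of indices.

\begin{itemize}
\item[{\bf (S1)}] The maps $\HH^k(\XB,\mathcal C_p)\to\HH^k(\XB,\mathcal C)$ are injective for all $k$ and $p$. The $D$-module $\overline M=\HH^n(\XB,\mathcal C)$, filtered by $\overline M_p=\HH^n(\XB,\mathcal C_p)$, underlies a polarizable pure Hodge module (\cite{MS1}, Th\'eor\`eme 5.3.1).
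\item[{\bf (S2)}] Algebraic mixed Hodge modules form an abelian category, whose morphisms are strict for the Hodge filtration. They have adjoint inverse and direct image functors, compatible with those of the underlying regular holonomic $D$-modules. For the projection $\pi:\CC^q\times\CC^s\to\CC^q$, the module $\pi^*Q[s]$ is $\CC[u]\otimes Q$, filtered by the $\CC[u]\otimes Q_p$ (\cite{MS2}, \S4).
\item[{\bf (S3)}] Subobjects and quotients of a polarizable pure Hodge module are again polarizable and pure, and every subobject has a complement (\cite{MS1}, \S5.2; \cite{MS2}, \S4).
\end{itemize}

\begin{lem}\label{hodge}
There are a $D$-submodule $P\subset M$, an exhaustive increasing filtration $(P_p)$ of $P$, and a $D$-linear projector $e_0$ of $P$ onto $\Gamma(P)$, such that for all $p\geq n$ and all $i$:
$$M_p=P_p+M_n,\qquad e_0(P_p)\subset P_p,\qquad \partial_{u_i}e_0(P_p)\subset P_p.$$
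\end{lem}
\dem Let $\rho:\overline M\to M$ be the restriction map. Put $P=\rho(\overline M)$ and $P_p=\rho(\overline M_p)$. Clearly $P_p\subset M_p$ for $p\geq0$.

Let $p>n$. On $X$, the complex $\mathcal C_p/\mathcal C_{p-1}$ is a homogeneous part of $K$, all of whose terms have positive degree in $\xi$. By lemma \ref{koszul}, its only cohomology there is $R_p$, in degree $n$. So it is exact on $X\setminus\Sigma$. Now $\Sigma$ is closed in $\XB$, being proper over $\CC^r$. The Mayer-Vietoris sequence of the open sets $X$ and $\XB\setminus\Sigma$ shows that
$$\HH^n(\XB,\mathcal C_p/\mathcal C_{p-1})\longrightarrow\HH^n(X,\mathcal C_p/\mathcal C_{p-1})=R_p$$
is onto. By (S1) the left-hand side is $\overline M_p/\overline M_{p-1}$. Hence $M_p=P_p+M_{p-1}$, and by induction $M_p=P_p+M_n$.

By (S2), $\rho$ underlies a morphism of mixed Hodge modules, obtained by adjunction for the inclusion $X\subset\XB$. So $P$, with the quotient filtration $(P_p)$, underlies a polarizable pure Hodge module.

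The lowest cohomology $Q=\mathcal H^{-s}\pi_*P$ of its direct image is the common kernel of the $\partial_{u_i}$ on $P$. The adjunction morphism $\pi^*Q[s]\to P$ is the multiplication $\CC[u]\otimes Q\to P$, whose image is $\Gamma(P)$ by (\ref{taylor}). Therefore $\Gamma(P)$ is a Hodge submodule. By strictness, each $P_p\cap\Gamma(P)$ is the image of some $\CC[u]\otimes Q_{p'}$, so it is stable under the $\partial_{u_i}$. By (S3), there is a projector $e_0$ onto $\Gamma(P)$ which is a morphism of Hodge modules. It maps $P_p$ into $P_p\cap\Gamma(P)$, and the two inclusions follow. \qed

\begin{lem}\label{extend}
The map $e_0$ extends to a $D$-linear projector $e$ of $M$ onto $\Gamma(M)$.
\end{lem}
\dem Since $M=P+M_n$, the module $M/P$ is finite over $A$. So $M/P\simeq A^a$ by (R). By the vanishing of $\Hom$ and $\Ext^1$ in proposition \ref{coherent}, the restriction $\Hom_D(M,M)\to\Hom_D(P,M)$ is bijective. Thus $e_0$ has a unique extension $e$, and uniqueness gives $e^2=e$.

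Let $m\in M$. A power of $\partial_{u_i}$ sends $m$ into $P$, hence sends $e(m)$ into $\Gamma(P)$. So $e(M)\subset\Gamma(M)$. Next, $\Gamma(\ker e)$ meets $P$ in $\Gamma(P)\cap\ker e_0=0$, so it embeds in $A^a$. If it were not zero, it would contain a copy of the simple $D$-module $A$, contrary to $\Hom_D(A,M)=0$. Therefore $\Gamma(M)=e(M)$. \qed

\noindent{\bf Proof of the splitting lemma:} Let $\phi$ be one of the operators $e,\partial_{u_1}e,..,\partial_{u_s}e$. The $A$-module $e(M_n)$ is finitely generated, so it lies in some $M_{p_0}$. By lemma \ref{hodge}, for all large $p$:
$$\phi(M_p)=\phi(P_p)+\phi(M_n)\subset P_p+M_{p_0+1}\subset M_p.$$
The operator $\phi$ commutes with $\partial_1,..,\partial_r$. For $m\in M_{-1}$ and $|\alpha|$ large, we thus have $\partial^\alpha\phi(m)=\phi(\partial^\alpha m)\in M_{|\alpha|-1}$. Part 4 of lemma \ref{filtration} gives $\phi(M_{-1})\subset M_{-1}$.

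Consequently $e(M_{-1})=M_{-1}\cap\Gamma(M)$ is a direct summand of $M_{-1}$, and it is stable under the $\partial_{u_i}$. By (\ref{taylor}) it equals $\CC[u]\otimes N$. \qed

\section{Proof of theorem \ref{summand}}

We keep the notation of the previous section. By proposition \ref{coherent} we may assume $s\geq1$. The main point is to identify $N$ with $H^c(F)$. For $L\subset\{1,..,s\}$, let $L'$ be its complement, and let $d\ell_L$ be the wedge product of the $d\ell_i$ with $i\in L$.

\begin{lem}\label{primitive}
Let $1\leq j\leq c+1$, and let $\theta\in\Omega^{q+j}$ satisfy $d\theta=0$ and $df_i\wedge\theta=0$ for all $i$. Assume that $\theta\wedge d\ell_L=0$ whenever $q+j+|L|=n$. Then $\theta=\omega_F\wedge d\gamma$ for some $\gamma\in\Omega^{j-1}$. If $j=c+1$, we can take $\gamma$ in $\sum d\ell_i\wedge\Omega^{c-1}$.
\end{lem}
\dem Call height of a non-zero form $\theta$ the largest $a$ such that $\theta\wedge d\ell_L\neq0$ for some $L$ with $|L|=a$. We argue by induction on the height. By hypothesis $q+j+a<n$. For $|L|=a$, the closed form $\theta\wedge d\ell_L$ is killed by all the $dg_i$. By (\ref{div}),
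$$\theta\wedge d\ell_L=\omega_G\wedge\beta_L,$$
where $\beta_L$ is a relatively closed $\nu$-form for $G$, with $\nu=j+a-s$ and $0\leq\nu<c$.

Suppose $\nu>0$. Since $H^\nu(G)=0$, we have $\omega_G\wedge\beta_L=\omega_G\wedge d\gamma_L$ for some $\gamma_L$. Put $\gamma'=\sum_{|L|=a}\pm d\ell_{L'}\wedge\gamma_L$. With suitable signs, $\theta-\omega_F\wedge d\gamma'$ is killed by every $d\ell_L$ with $|L|=a$. It satisfies the hypotheses of the lemma, and it is zero or has smaller height, so the induction applies. If $j=c+1$, then $a<s$, and $\gamma'$ lies in $\sum d\ell_i\wedge\Omega^{c-1}$.

Suppose $\nu=0$. Then $\beta_L=b_L(G)$ with $b_L\in A$. Consider the $j$-form $\lambda=\sum\pm b_L\,du_{L'}$ on $\CC^r$. With suitable signs, $\theta-\omega_F\wedge G^*\lambda$ is zero or has height $<a$. In the second case, its product with some $d\ell_L$ would be a non-zero form of degree $<r$ killed by all the $dg_i$, which contradicts (\ref{div}). So $\theta=\omega_F\wedge G^*\lambda$. Since $d\theta=0$ and $G$ is dominant, $\lambda$ is closed for the differential $d_u$ in the variables $u$. Hence $\lambda=d_u\lambda'$ for a $(j-1)$-form $\lambda'$ in the $du_i$ with coefficients in $A$. We take $\gamma=G^*\lambda'$. If $j=c+1$, it has the required shape because $c\geq1$. \qed

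\noindent{\bf Assertion 1:} {\it $H^0(F)=\CC[F]$, $H^k(F)=0$ for $0<k<c$, and $H^c(F)\to H^c(G)$ is injective.}
\medskip

An element of $H^0(F)$ lies in $H^0(G)$, so it equals $a(G)$ for some $a\in A$. The equation $d(a(G))\wedge\omega_F=0$ says that $a$ does not depend on $u$.

Let $\omega$ be a relatively closed $k$-form for $F$, with $0<k\leq c$. If $k=c$, assume that its class in $H^c(G)$ is zero; after subtracting an exact form we then have $\omega_G\wedge\omega=0$. In all cases lemma \ref{primitive} applies to $\theta=\omega_F\wedge\omega$, and gives $\omega_F\wedge(\omega-d\gamma)=0$. By (\ref{dR}), $\omega$ is relatively exact for $F$.

\medskip
\noindent{\bf Assertion 2:} {\it The image of $H^c(F)$ in $H^c(G)=M_{-1}$ is $N$.}
\medskip

The image lies in $N$ by (\ref{GM}). Conversely, let $\omega\in\Omega^c$ represent an element of $N$. By (\ref{GM}) and part 2 of lemma \ref{filtration}, there are $\eta_i\in\Omega^{c-1}$ such that
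$$\omega_{G,q+i}\wedge d\omega=\omega_G\wedge d\eta_i\qquad(1\leq i\leq s).$$
Add $\sum\pm d\ell_i\wedge\eta_i$ to $\omega$. This does not change its class in $H^c(G)$, and with suitable signs it makes all the left-hand sides zero. Now lemma \ref{primitive} applies to $\theta=\omega_F\wedge d\omega$, with $j=c+1$. It gives $\gamma\in\sum d\ell_i\wedge\Omega^{c-1}$ such that $\omega_F\wedge d(\omega-\gamma)=0$. The form $\omega-\gamma$ is relatively closed for $F$, and has the same class as $\omega$ in $H^c(G)$.

\medskip
By these assertions and the splitting lemma, $\CC[u]\otimes H^c(F)$ is a direct summand of $H^c(G)$, which is free of finite rank. Reducing modulo $(u)$, we see that $H^c(F)$ is finitely generated and projective over $\CC[F]$. It is free by the Quillen-Suslin theorem. \qed

\section{Proof of theorem \ref{main}}

We return to $s=\dim V(I+J)$, and fix $0\leq k\leq c=n-q-s$. Let $h$ be a new variable of weight $1$. If $\omega$ has homogeneous parts $\omega_{(j)}$, put $\widetilde\omega=\sum_jh^{\deg\omega-j}\omega_{(j)}$. This form gives $\omega$ at $h=1$ and $\overline\omega$ at $h=0$. We consider the weighted homogeneous map
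$$\FT=(\widetilde{f_1},..,\widetilde{f_q},h):\CC^{n+1}\longrightarrow\CC^{q+1}.$$
As $h$ is a component of $\FT$, its relative cohomology and the cohomology of its fibres can be computed modulo $dh$. In particular:
$$H^k(\FT^{-1}(y,1))=H^k(F^{-1}(y)),\qquad H^k(\FT^{-1}(0))=H^k(F^{-1}(\infty)).$$
Put $\HT=H^k(\FT)$, and let $\mm_z$ be the maximal ideal of a point $z\in\CC^{q+1}$.

\begin{lem}\label{rees}
The components of $\FT$ form a regular sequence. The graded module $\HT$ is free of finite rank, and the restriction $\HT/\mm_z\HT\to H^k(\FT^{-1}(z))$ is injective for every $z$.
\end{lem}
\dem Let $w$ be a common multiple of the weights. The weighted homogeneous polynomials of degree $w$ on $\CC^n$ have no common zero except the origin. Choose $s$ generic ones $\ell=(\ell_1,..,\ell_s)$. Their common zeros in $V(I+J)\setminus\{0\}$ form a finite set, which is empty because it is stable under $\CC^*$. By Bertini's theorem, they cut $V(I)\setminus(V(J)\cup\{0\})$ transversally.

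So the weighted homogeneous map $\GT=(\FT,\ell)$ has no critical point on $\GT^{-1}(0)\setminus\{0\}$. Its zero fibre has dimension $c$, and its components form a regular sequence. In particular $\CC[x,h]$ is free over $\CC[\GT]$, and all the fibres of $\FT$ are non-empty.

Suppose $c\geq1$. By the graded Nakayama lemma, the critical set of $\GT$ is finite over the target. The zero fibre is a generically reduced complete intersection, hence is reduced. By Bonnet's theorem recalled in the introduction, $\GT$ is coherent. (If the origin is not critical, $\GT$ is part of a system of coordinates and this is obvious.) We can therefore apply theorem \ref{summand}. It gives $\HT=\CC[\FT]$ for $k=0$ and $\HT=0$ for $0<k<c$, which settles these cases. For $k=c$, it shows that
\begin{equation}\label{split}
\CC[\ell]\otimes_\CC\HT\longrightarrow H^c(\GT)
\end{equation}
is a split injection into a free $\CC[\GT]$-module of finite rank.

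The same holds for $c=0$, with $H^0(\GT)=\CC[x,h]$. Indeed $\HT$ is then the ring of polynomials which are algebraic over $\CC(\FT)$. This ring is normal, and the $\ell_i$ are algebraically independent over it. So $\HT[\ell]\subset\CC[x,h]$ is a finite extension of normal domains, and the normalised trace splits it.

For $k=c$, it follows that $\HT$ is graded, finitely generated and projective, hence free. Moreover (\ref{split}) stays injective modulo the maximal ideal of the point $(z,0)$. A form which is exact on $\FT^{-1}(z)$ is zero in $H^c(\GT)/\mm_{(z,0)}H^c(\GT)$. This proves the last claim. \qed

The homogeneous classes of degree $j$ in $\HT$ are represented by the forms $h^{j-\deg\omega}\widetilde\omega$, where $\omega$ is relatively closed for $F$ and $\deg\omega\leq j$. At $h=0$, such a form gives $\overline\omega$ or $0$. So lemma \ref{rees}, with $z=0$, yields an isomorphism
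$$\HT/\mm_0\HT\simeq E^k(F).$$
Thus $b$ is finite, and $\widetilde{\omega_1},..,\widetilde{\omega_b}$ is a basis of $\HT$ by the graded Nakayama lemma. Lemma \ref{rees}, with $z=(y,1)$, now shows that the $\omega_i$ are linearly independent in $H^k(F^{-1}(y))$ for every $y$.

Let $\omega$ be relatively closed for $F$. Expanding $\widetilde\omega$ in our basis, we get modulo $dh$:
$$\widetilde\omega=\sum_ia'_i(\FT)\,\widetilde{\omega_i}+d\zeta'+\sum_j\eta'_j\wedge d\widetilde{f_j},$$
where all the terms can be taken homogeneous of degree $\deg\omega$. Setting $h=1$ gives (\ref{dec}) and (\ref{bounds}). Restriction to $F^{-1}(y)$ determines the numbers $a_i(y)$, so the $a_i$ are unique. This proves part 2.

Over the regular values of a dominant map, the modules $H^k(F)$ coincide with the usual relative De Rham cohomology. Over a smaller dense open set, they are locally free of finite rank and their fibres are the groups $H^k(F^{-1}(y),\CC)$ (see \cite{Ha}, Chapters III and IV). Hence the $\omega_i$ form a basis on the generic fibre, and $b$ is its Betti number. This completes part 1.

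Finally, the $\overline{\omega_i}$ are relatively closed for $\FB$ and independent in $E^k(\FB)$. Complete them to a basis of $E^k(\FB)$ by homogeneous relatively closed forms. Part 2, applied to $\FB$, gives part 3. \qed

\section{Some examples}

Let $F$ be given by the coefficients of the characteristic polynomial of an $N\times N$ matrix, with $N\geq3$. Its fibre at infinity is the nilpotent cone, whose singular set has codimension $2$ and positive dimension. The generic fibre is the quotient of $GL_N(\CC)$ by a maximal torus. So $H^2(F)$ is free of rank $N-1$ by theorem \ref{main}. For adjoint quotients, a closely related module was computed by Yoshinaga \cite{Yo}.

The polynomials $xyz$ and $xyz+x$ have the same leading term, with $s=1$ and $n-q-s=1$. Their generic fibres are $(\CC^*)^2$ and $\CC^2\setminus\{yz=-1\}$. The ranks of $H^1$ are therefore $2$ and $1$, so $b$ depends on the lower order terms.

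Next take $f=x+x^2y+zw$ with weights $2,2,3,3$. Here $s=1$, $n-q-s=2$, and all fibres are smooth. In $f^{-1}(t)$, the divisor $z=0$ is the product of a line and the curve $B_t=\{x+x^2y=t\}$, and its complement is $\CC^*\times\CC^2$. The Gysin sequence gives $H^2(f^{-1}(t))=H^0(B_t)/\CC$. This group is zero for $t\neq0$ and has dimension one for $t=0$. So the word ``generic'' cannot be removed from part 1 of theorem \ref{main}.

\medskip
\noindent{\bf Proof of proposition \ref{sharp}:} Put $c=n-q-s$, so that $1\leq c<k$. For the first part, we use a suspension of Broughton's polynomial:
$$f=x+x^2y+z_1^2+..+z_{k-1}^2.$$
It has no critical point on $\CC^{k+1}$. For $t\neq0$, the divisor $x=0$ of $f^{-1}(t)$ has the homotopy type of the sphere $S^{k-2}$, and its complement is $\CC^*\times\CC^{k-1}$. In the Gysin sequence
$$H^{k-1}(\CC^*)\longrightarrow H^{k-2}(S^{k-2})\longrightarrow H^k(f^{-1}(t))$$
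the first space has smaller dimension than the second. So $H^k(f)$ has positive rank.

Apply lemma \ref{filtration} to $G=f$. As $\Sigma$ is empty, $H^k(f)=M_{-1}=M$. The exact sequence $0\to C\stackrel{\xi}{\to}C\to\Omega^\bullet\to0$ and the Poincar\'e lemma show that $\partial_1$ is injective on $M$. So $M$ is not a non-zero trivial connection. By (R), $H^k(f)$ is not finitely generated.

Add variables $v_1,..,v_{n-k-1}$ and put $F=(f,v_1,..,v_{q-1})$. Give weight $2$ to $x$ and $y$, weight $3$ to $z_1,..,z_c$, and weight $1$ to the other variables. Then
$$I=(x^2y+z_1^2+..+z_c^2,\ v_1,..,v_{q-1})$$
is radical of codimension $q$. The set $V(I+J)$ is defined by the vanishing of $x,z_1,..,z_c$ and $v_1,..,v_{q-1}$, so it has dimension $s$. Restriction to $v=0$ maps $H^k(F)$ onto $H^k(f)$, compatibly with the module structures. Thus $H^k(F)$ is not finitely generated. Its rank is finite, being a Betti number of the generic fibre, so it is not free either.

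For the second part, put $m=n-q$ and assume that a finite family $(\omega_i)$ exists. By lemma \ref{rees} the $\overline{f_j}$ are algebraically independent, so the leading term of $a_i(F)$ is a polynomial in $\FB$. Taking the terms of degree $\deg\omega$ in (\ref{dec}), we see that the $\overline{\omega_i}$ span
$$H^m(F^{-1}(\infty))=\Omega^m_Z/d\Omega^{m-1}_Z,$$
where $\Omega_Z^\bullet$ is the complex of K\"ahler forms of $Z=\mathrm{Spec}\,\CC[x]/I$. We show that this space has infinite dimension.

The Euler field $\sum w_ix_i\,\partial/\partial x_i$ is tangent to $Z$. Let $\iota$ be the contraction with it. The operator $d\iota+\iota d$ multiplies a homogeneous form by its degree, so it is injective on $\Omega^m_Z$. It kills $\iota\Omega^{m+1}_Z\cap d\Omega^{m-1}_Z$. Hence the $\CC[x]$-module $\iota\Omega^{m+1}_Z$ embeds, as a vector space, in $H^m(F^{-1}(\infty))$. At each point of $V(I+J)\setminus\{0\}$, the tangent space of $Z$ has dimension $>m$ and the Euler field is non-zero. So the support of $\iota\Omega^{m+1}_Z$ contains all these points. There are infinitely many of them since $s>0$, and this is the required contradiction. \qed

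\begin{thebibliography}{Sab2}
\bibitem[BS]{BS} D.~Barlet, M.~Saito, {\it Brieskorn modules and Gauss-Manin systems for non-isolated hypersurface singularities}, J. London Math. Soc. 76 (2007).
\bibitem[Bo]{Bo} P.~Bonnet, {\it Relative cohomology of polynomial mappings}, Manuscripta Math. 110 (2003); arXiv:math/0602273.
\bibitem[BD]{BD} P.~Bonnet, A.~Dimca, {\it Relative differential forms and complex polynomials}, Bull. Sci. Math. 124 (2000).
\bibitem[DS]{DS} A.~Dimca, M.~Saito, {\it Algebraic Gauss-Manin systems and Brieskorn modules}, Amer. J. Math. 123 (2001).
\bibitem[Ga]{Ga} L.~Gavrilov, {\it Petrov modules and zeros of Abelian integrals}, Bull. Sci. Math. 122 (1998).
\bibitem[Gr]{Gr} G.-M.~Greuel, {\it Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. 214 (1975).
\bibitem[Ha]{Ha} R.~Hartshorne, {\it On the De Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975).
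\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, {\it $D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
\bibitem[Lo]{Lo} E.~Looijenga, {\it Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Series 77, 1984.
\bibitem[MM]{MM} L.~Maxim, J.~Messina, {\it On the topology of fibers of complex polynomial maps}, arXiv:2608.04320.
\bibitem[Sab1]{Sab1} C.~Sabbah, {\it Hypergeometric periods for a tame polynomial}, Port. Math. 63 (2006).
\bibitem[Sab2]{Sab2} C.~Sabbah, {\it Fourier-Laplace transform of a variation of polarized complex Hodge structure}, J. reine angew. Math. 621 (2008).
\bibitem[KS1]{KS1} K.~Saito, {\it On a generalization of de Rham lemma}, Ann. Inst. Fourier 26 (1976).
\bibitem[KS2]{KS2} K.~Saito, {\it Coherence of direct images of the De Rham complex}, arXiv:1502.04872.
\bibitem[MS1]{MS1} M.~Saito, {\it Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
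\bibitem[MS2]{MS2} M.~Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[MS3]{MS3} M.~Saito, {\it On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989).
\bibitem[vS]{vS} D.~van Straten, {\it On the Betti numbers of the Milnor fiber of a certain class of hypersurface singularities}, Lecture Notes in Math. 1273, Springer, 1987.
\bibitem[Yo]{Yo} M.~Yoshinaga, {\it Arrangements, multiderivations, and adjoint quotient map of type ADE}, arXiv:1009.5298.
\end{thebibliography}

\end{document}
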